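\documentclass[12pt]{amsart}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\Inv}{{\mathrm{Inv}}}
\newcommand{\odd}{{\mathrm{odd}}}
\newcommand{\even}{{\mathrm{even}}}
\newcommand{\opp}{{\mathrm{opp}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{theorem}{section}

\begin{document}

\title{Claspable web bases in higher rank cannot contain all cluster monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fomin and Pylyavskyy conjectured that Kuperberg's $\SL_3$ web basis contains every cluster monomial in the coordinate ring of $\Gr(3,n)$. We show that the analogous statement is false for every $r\geq 4$ and for every rotation-invariant $\SL_r$ web basis that is compatible with clasping. Any such basis misses a product of three weakly separated Pl\"ucker coordinates on $\Gr(r,3r-3)$. In particular the hourglass basis for $\Gr(4,9)$ does not contain all cluster monomials. The obstruction is a recoloring theorem for planar webs with six boundary vertices.
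\end{abstract}

\maketitle

\section{Introduction}

Webs are planar graphs which encode invariants of $\SL_r$. For $r=2$ the noncrossing matchings give a basis of invariants, and for $r=3$ Kuperberg proved that the non-elliptic webs do \cite{Ku}. Both bases are invariant under rotation. Both are also compatible with \emph{clasping}: when neighboring boundary vertices are identified, the basis webs that do not vanish form a basis again. It is by clasping that these webs give bases for the homogeneous coordinate rings of the Grassmannians $\Gr(2,n)$ and $\Gr(3,n)$.

The coordinate ring of $\Gr(r,n)$ is also a cluster algebra \cite{Sc}. For $r=2$ the web basis consists exactly of the cluster monomials. For $r=3$ Fomin and Pylyavskyy conjectured that the web basis contains all cluster monomials \cite[Conjecture 9.3]{FP}. They conjectured further that two cluster variables are compatible exactly when their product is a basis web, and that a product of distinct basis webs is a basis web as soon as the pairwise products are \cite[Section 9]{FP}.

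Extending this picture to $r\geq 4$ has been one motivation for the search for web bases in higher rank. Gaetz, Pechenik, Pfannerer, Striker and Swanson constructed the first rotation-invariant web basis for $\SL_4$. They extended it by clasping to the coordinate ring of $\Gr(4,n)$, and they point to the Fomin--Pylyavskyy conjectures in this connection \cite[Section 9]{GPPSS}. More general clasps for this basis are studied in \cite{EG}, and $\SL_4$ webs of low degree are compared with cluster variables in \cite{BCGMMW, ZTZ}. In Pl\"ucker degree two there is a positive result for every $r$, since Fraser proved that the dual canonical basis then consists of webs \cite{Fr}. This leaves the question of whether the Fomin--Pylyavskyy picture holds in higher rank, either for the basis of \cite{GPPSS} or for some other web basis.

The main result of this paper answers this question negatively for all $r\geq 4$. Divide $\{1,\ldots,3r-3\}$ into consecutive intervals $J_1,J_2,J_3$ of size $r-1$, with subscripts read modulo $3$. Writing $\Delta_I$ for a Pl\"ucker coordinate, define
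$$z^+=\prod_{a=1}^3\Delta_{J_a\cup\{\max J_{a+1}\}} \qquad\text{and}\qquad z^-=\prod_{a=1}^3\Delta_{J_a\cup\{\min J_{a-1}\}}.$$

\begin{thm}
Let $r\geq 4$ and $n\geq 3r-3$. Then $z^+$ and $z^-$ are cluster monomials for $\Gr(r,n)$. No rotation-invariant basis of $\SL_r$ webs that is compatible with clasping contains both of them, even up to scalars.
\end{thm}

The precise statement is Theorem \ref{main}. It places no reducedness, triangularity or integrality condition on the basis, and it even allows positive linear combinations of webs as basis elements. In this respect it differs from the theorem of Khovanov and Kuperberg \cite{KK}, which compares one particular web basis with the dual canonical basis.

The proof comes from the benzene faces of \cite{GPPSS}. For $r=3$ there is a single hexagonal web with six legs. For $r\geq 4$ it has two mirror-image versions, and each of them carries an extra term which the other does not. We prove that no planar web, however large, avoids both extra terms.

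In Section 2 we recall webs and their colorings and define claspable bases. Section 3 contains the recoloring theorem. Its proof uses a height function on faces, as in the diskoids of \cite{FKK}, together with Kempe's method of exchanging two colors. In Section 4 we prove the main theorem, and in Section 5 we apply it to the $\SL_4$ basis. The hypothesis $r\geq 4$ is essential, and our results have no bearing on the original conjectures for $r=3$.

\section{Webs and claspable bases}

Let $V=\C^r$ with standard basis $e_1,\ldots,e_r$. We use the model of webs due to Fraser, Lam and Le \cite{FLL}. Up to sign it produces the same invariants as the trivalent webs of \cite{CKM}.

\begin{definition}
A web is a finite graph embedded in a closed disk with its vertices properly colored black and white and with a multiplicity $m(e)\in\{1,\ldots,r\}$ on each edge. The multiplicities at each interior vertex sum to $r$. Each boundary vertex lies on exactly one edge, called its leg, and every leg has multiplicity one.
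\end{definition}

\begin{definition}
A coloring of a web assigns to each edge $e$ a set of $m(e)$ colors from $\{1,\ldots,r\}$ so that each color occurs exactly once at each interior vertex. The boundary word of a coloring is the clockwise list of the colors of its legs.
\end{definition}

Let $\Inv_N$ be the space of multilinear $\SL_r$-invariant functions on $V^N$. A web $W$ with $N$ boundary vertices, all of them black, determines an element of $\Inv_N$ up to sign. We need only the following fact from \cite[Sections 4 and 5]{FLL}.

\begin{proposition}[{\bf Fraser--Lam--Le}]\label{FLLprop}
The invariant $[W]\in\Inv_N$ of the web $W$ can be normalized so that for every word $c=c_1\cdots c_N$
$$[W](e_{c_1},\ldots,e_{c_N})=(-1)^{\mathrm{inv}(c)}\cdot\#\{\text{colorings of $W$ with boundary word $c$}\},$$
where $\mathrm{inv}(c)$ is the number of inversions of $c$.
\end{proposition}

We call $f\in\Inv_N$ \emph{web-positive} if it is a scalar multiple of a nonnegative linear combination of these normalized invariants. In particular every multiple of a single web invariant is web-positive.

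The coordinate ring of $\Gr(r,n)$ is the ring of $\SL_r$-invariant polynomials in vectors $x_1,\ldots,x_n\in V$. The Pl\"ucker coordinate $\Delta_I$ is the determinant of the vectors $x_i$ with $i\in I$. This ring is graded by the degree in each vector.

\begin{definition}
A clasping is a map $\kappa:\{1,\ldots,N\}\rightarrow\{1,\ldots,n\}$ such that
$$\kappa(a+1)\leq\kappa(a+2)\leq\cdots\leq\kappa(a+N)$$
for some $a$, where the arguments of $\kappa$ are read modulo $N$. For $f\in\Inv_N$ define
$$(\sigma_\kappa f)(x_1,\ldots,x_n)=f(x_{\kappa(1)},\ldots,x_{\kappa(N)}).$$
\end{definition}

On a web, $\sigma_\kappa$ identifies runs of consecutive boundary vertices. By polarization $\sigma_\kappa$ maps $\Inv_N$ onto the graded piece of degree $(|\kappa^{-1}(1)|,\ldots,|\kappa^{-1}(n)|)$.

\begin{definition}\label{claspable}
A basis $\B$ of $\Inv_N$ is claspable if for every clasping $\kappa$ the nonzero members of the family $(\sigma_\kappa B)_{B\in\B}$ are linearly independent. We denote by $\B_\kappa$ the resulting basis of the image of $\sigma_\kappa$.
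\end{definition}

Suppose that $\B$ is rotation-invariant, meaning that a cyclic shift of the arguments permutes $\B$ up to scalars. Then it suffices to check Definition \ref{claspable} for weakly increasing $\kappa$. Moreover, up to scalars $\B_\kappa$ depends only on the degree, so the $\B_\kappa$ are the graded pieces of a single basis of the coordinate ring. The web bases for $\Gr(3,n)$ in \cite{FP} and for $\Gr(4,n)$ in \cite{GPPSS} arise in this way.

\section{Recoloring webs with six boundary vertices}\label{recolor}

Throughout this section $W$ is a web with six boundary vertices labeled $1,\ldots,6$ clockwise. The odd ones are black and the even ones are white. Let $g_i$ be the arc of the boundary circle between vertices $i$ and $i+1$, with subscripts read modulo $6$. We call $g_i$ a \emph{gap}. The \emph{faces} of $W$ are the connected components of its complement in the disk. We identify the set of colors with $\Z/r$.

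The goal of this section is the following theorem. In its statement $a,b,c$ denote three distinct colors.

\begin{theorem}\label{hexagon}
Let $r\geq 4$. If $W$ has a coloring with boundary word $abcabc$, then it has a coloring with boundary word $aabbcc$ or a coloring with boundary word $caabbc$.
\end{theorem}

Since the colors can be permuted, the choice of $a,b,c$ does not matter.

\subsection{Faces and residues}

The hypothesis of Theorem \ref{hexagon} is used only through the next lemma.

\begin{lemma}\label{distinct}
If $W$ has a coloring with boundary word $abcabc$, then $g_i$ and $g_{i+2}$ lie in different faces for every $i$.
\end{lemma}

\begin{proof}
Suppose they lie in the same face. An arc from $g_i$ to $g_{i+2}$ inside this face cuts off a part of $W$ whose only boundary vertices are $i+1$ and $i+2$. One of these is black and one is white. Let $\delta$ be the number of black interior vertices in this part minus the number of white interior vertices in it.

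The edges of this part containing a fixed color $t$ form a matching. It covers every interior vertex, together with those boundary vertices whose leg has color $t$. A matching covers equally many black and white vertices. Hence
$$\delta=\mathbf{1}[\text{the white boundary vertex has color }t]-\mathbf{1}[\text{the black boundary vertex has color }t].$$
Summing over $t$ gives $\delta=0$, so the two legs have the same color. But adjacent letters of the cyclic word $abcabc$ are different.
\end{proof}

Orient each edge from its black end to its white end. Call its left side \emph{positive} and its right side \emph{negative}. We assign a \emph{residue} $\rho(F)\in\Z/r$ to each face $F$ by two rules.
\begin{itemize}
\item The face containing $g_6$ has residue $0$.
\item Crossing an edge $e$ from its negative side to its positive side adds $m(e)$.
\end{itemize}
A small loop around an interior vertex crosses all of its edges in the same sense, so the total change along it is $\pm r$. Every closed curve in the disk that avoids the vertices is homologous, in the complement of the vertices, to an integer combination of such loops. Thus $\rho$ is well defined. Each leg has an odd gap on its positive side. Therefore the odd gaps lie in faces of residue $1$ and the even gaps lie in faces of residue $0$.

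\begin{definition}
The standard coloring of $W$ assigns to an edge $e$ the set
$$\{j+1,\ldots,j+m(e)\}\subseteq\Z/r,$$
where $j$ is the residue on the negative side of $e$.
\end{definition}

Around an interior vertex these sets are consecutive intervals of total length $r$, so this is indeed a coloring. Every leg receives the color $1$.

\subsection{Exchanging colors}

Let $A=\{s,s+1,\ldots,t-1\}$ be a cyclic interval in $\Z/r$ with $0<|A|<r$. We call the distinct colors $s$ and $t$ the \emph{end colors} of $A$. Call two faces adjacent if they lie on the two sides of some edge.

\begin{definition}
An $A$-region is a connected component, under adjacency, of the set of faces with residue in $A$. Given an $A$-region $K$, let $\partial K$ be the set of edges that have exactly one side in $K$.
\end{definition}

If $|A|=1$, then every $A$-region is a single face. Indeed an edge with equal residues on its two sides has multiplicity $r$. Such an edge is a whole connected component of $W$, so it has the same face on both sides.

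\begin{lemma}\label{exchange}
Let $A$ have end colors $s$ and $t$, and let $K$ be an $A$-region.
\begin{enumerate}
\item At any interior vertex, all corners with residue in $A$ belong to a single $A$-region.
\item In the standard coloring each edge of $\partial K$ contains exactly one of $s$ and $t$. Exchanging $s$ and $t$ on the edges of $\partial K$ gives another coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
Think of the color $u$ as the step from residue $u-1$ to residue $u$. The standard colors of an edge are then the steps taken in passing from its negative side to its positive side. The only step entering $A$ is $s$, and the only step leaving $A$ is $t$. So an edge has exactly one side with residue in $A$ if and only if it contains exactly one of $s$ and $t$. Adjacent faces with residues in $A$ lie in the same $A$-region, so every edge of $\partial K$ is of this kind.

Let $v$ be an interior vertex. Suppose first that $s$ and $t$ lie on the same edge at $v$. Then either no corner at $v$ has residue in $A$ or every corner does. In the second case consecutive corners are adjacent, so they all lie in one $A$-region. In both cases no edge at $v$ belongs to $\partial K$.

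Now suppose that $s$ and $t$ lie on different edges $e_s$ and $e_t$ at $v$. The corners with residue in $A$ are the consecutive corners from $e_s$ to $e_t$. They lie in one $A$-region $K_v$, which completes the proof of (1). If $K_v=K$, then the edges of $\partial K$ at $v$ are exactly $e_s$ and $e_t$. Otherwise there are none. In either case each color still occurs exactly once at $v$ after the exchange.
\end{proof}

\begin{lemma}\label{double}
Let $r\geq4$, and suppose that $g_i$ and $g_{i+2}$ lie in different faces for every $i$.
\begin{enumerate}
\item If some $\{1,2\}$-region contains exactly one odd gap, then $W$ has a coloring with boundary word $aabbcc$.
\item If some $\{-1,0\}$-region contains exactly one even gap, then $W$ has a coloring with boundary word $caabbc$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $K'$ be a $\{1,2\}$-region whose only odd gap is $g_i$. Let $K$ be the face containing $g_{i+2}$. This face is a $\{1\}$-region, and by hypothesis it contains no other odd gap. It lies in a $\{1,2\}$-region different from $K'$.

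We claim that no vertex meets both $\partial K$ and $\partial K'$. Such a vertex would have one corner in $K$ and another in $K'$. At an interior vertex this contradicts Lemma \ref{exchange}(1). At a boundary vertex it is impossible because one of the two corners has residue $0$.

We can therefore apply Lemma \ref{exchange}(2) to $K$ and to $K'$ at the same time. Starting with the standard coloring, exchange $1$ and $2$ on $\partial K$ and exchange $1$ and $3$ on $\partial K'$. Legs $i$ and $i+1$ now have color $3$. Legs $i+2$ and $i+3$ have color $2$, and the other two legs still have color $1$. Since $i$ is odd, the boundary word is $aabbcc$ up to a permutation of the colors.

For (2), use the intervals $\{0\}$ and $\{-1,0\}$ in place of $\{1\}$ and $\{1,2\}$. Their end colors are $0,1$ and $-1,1$. If $g_i$ is the given even gap, the same argument assigns the colors $-1$, $0$ and $1$ to the three pairs of legs that border $g_i$, $g_{i+2}$ and $g_{i+4}$.
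\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{hexagon}}]
By Lemma \ref{distinct} the hypothesis of Lemma \ref{double} holds. If some $\{1,2\}$-region contains exactly one odd gap, we are done by Lemma \ref{double}(1).

Otherwise all three odd gaps lie in one $\{1,2\}$-region. There is then an arc from $g_1$ to $g_3$ which avoids the vertices of $W$, crosses edges transversally, and meets only faces of residue $1$ or $2$. This arc separates $g_2$ from $g_4$ and $g_6$.

Because $r\geq 4$, the subsets $\{1,2\}$ and $\{-1,0\}$ of $\Z/r$ are disjoint. An arc of the same kind through faces of residue $-1$ or $0$ therefore cannot meet the first arc, either in a face or on an edge. Hence the $\{-1,0\}$-region containing $g_2$ contains no other even gap, and Lemma \ref{double}(2) applies.
\end{proof}

As a concrete example consider a hexagon with vertices $u_1,\ldots,u_6$, where $u_i$ is joined by a leg to boundary vertex $i$. Give the edges $u_1u_2$, $u_3u_4$, $u_5u_6$ multiplicity $r-2$. Let the other three edges $u_2u_3$, $u_4u_5$, $u_6u_1$ be simple, with colors $x,y,z$. A coloring with boundary word $c_1\cdots c_6$ amounts to a solution of
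$$\{c_1,z\}=\{c_2,x\},\qquad \{c_3,x\}=\{c_4,y\},\qquad \{c_5,y\}=\{c_6,z\}$$
in which all of these sets have two elements. We find the following.
\begin{itemize}
\item The word $abcabc$ has one coloring, namely $(x,y,z)=(a,c,b)$.
\item The word $aabbcc$ has $r-3$ colorings, namely $x=y=z\notin\{a,b,c\}$.
\item The word $caabbc$ has no coloring.
\end{itemize}
For $r=4$ this web is a benzene face of \cite{GPPSS}. Moving the multiple edges to the other three sides exchanges the last two counts, so both alternatives in Theorem \ref{hexagon} are needed. For $r=3$ the example shows that the theorem fails.

\section{The obstruction}

From now on $r\geq 4$ and $N=3r$.

\subsection{A six-dimensional space of invariants}

Divide $\{1,\ldots,N\}$ into six consecutive blocks $T_1,\ldots,T_6$. The odd blocks have one element and the even blocks have $r-1$ elements. For $i$ odd and $j$ even, let $p_{ij}$ be the determinant of the vector in position $T_i$ followed by the vectors in positions $T_j$.

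By a \emph{matching} we mean a partition $\pi$ of $\{1,\ldots,6\}$ into three pairs, each consisting of an odd and an even number. Let $P_\pi\in\Inv_N$ be the product of the three corresponding $p_{ij}$. There are six matchings:
$$\odd=\{12,34,56\},\qquad \even=\{23,45,61\},\qquad \opp=\{14,25,36\},$$
$$\{12,45,36\},\qquad\{34,61,25\},\qquad\{56,23,14\}.$$

Let $U\subseteq\Inv_N$ be the subspace of invariants that are alternating in each even block. Since $\bigwedge^{r-1}V\cong V^*$, this is the space of multilinear invariants of three vectors and three covectors. Since $r>3$, the first fundamental theorem of invariant theory \cite{We} shows that the $P_\pi$ span $U$.

We call the six pairs $12,23,34,45,56,61$ \emph{junctions}. A clasping \emph{merges} the junction $\{i,i+1\}$ if it takes the same value on the last element of $T_i$ and the first element of $T_{i+1}$.

\begin{lemma}\label{test}
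Let $\kappa$ be a clasping which merges a set $S$ of junctions and makes no other identifications. If $\pi\cap S\neq\emptyset$, then $\sigma_\kappa P_\pi=0$. The remaining $\sigma_\kappa P_\pi$ are linearly independent.
\end{lemma}

\begin{proof}
If $\pi\cap S\neq\emptyset$, then one of the three determinants in $\sigma_\kappa P_\pi$ has a repeated column.

Suppose that $\pi\cap S=\emptyset$. Place $e_1,e_2,e_3$ in the positions $T_1,T_3,T_5$. For each pair $ij\in\pi$ with $j$ even, fill $T_j$ with all of the standard basis vectors except the one placed in $T_i$. For any ordering within the blocks, $P_\pi$ takes the value $\pm1$ on this tuple and the other five products vanish.

If $T_j$ meets a junction in $S$, then the odd block across that junction is not the partner of $T_j$ in $\pi$. The vector in that odd block therefore occurs in $T_j$, and we put it at the corresponding end of $T_j$. The two ends of $T_j$ require different vectors, so these choices do not conflict. The resulting tuple has equal entries across each junction in $S$. It gives a point at which $\sigma_\kappa P_\pi$ is the only one of the six functions that does not vanish.
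\end{proof}

Taking $S=\emptyset$ shows that the $P_\pi$ form a basis of $U$. For $f\in U$ we write $f=\sum_\pi c_\pi(f)P_\pi$.

\begin{proposition}\label{cone}
If $f\in U$ is web-positive and $c_{\opp}(f)\neq0$, then $c_{\odd}(f)\neq0$ or $c_{\even}(f)\neq0$.
\end{proposition}

\begin{proof}
After scaling we have $f=\sum_k a_k[W_k]$ with every $a_k>0$. Say that a word of length $N$ has \emph{type} $\pi$ if
\begin{itemize}
\item the three odd blocks carry three distinct colors, and
\item each even block carries every color except the color of its partner in $\pi$.
\end{itemize}
As in Lemma \ref{test}, the value of $f$ on the tuple of basis vectors given by such a word is $\pm c_\pi(f)$. By Proposition \ref{FLLprop} all of the $[W_k]$ contribute to this value with the same sign. Thus $c_\pi(f)\neq0$ if and only if some $W_k$ has a coloring whose boundary word has type $\pi$.

Choose $W_k$ having a coloring of type $\opp$. We form a web $W$ with six boundary vertices from $W_k$ as follows. For each even block, identify its $r-1$ boundary vertices to one black interior vertex, and join this vertex by a simple edge to a new white boundary vertex. The blocks are consecutive, so $W$ is planar. Its boundary vertices alternate between black and white.

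Colorings of $W$ correspond to those colorings of $W_k$ in which no color is repeated within an even block. Under this correspondence each new leg receives the color missing from its block. The types $\opp$, $\odd$ and $\even$ become the boundary words $abcabc$, $aabbcc$ and $caabbc$. By Theorem \ref{hexagon}, the web $W_k$ has a coloring of type $\odd$ or of type $\even$.
\end{proof}

\subsection{Two cluster monomials}

Two $r$-element subsets $I,I'$ of $\{1,\ldots,n\}$ are \emph{weakly separated} if there are no cyclically ordered $a,b,c,d$ with $a,c\in I\setminus I'$ and $b,d\in I'\setminus I$. We use the following result \cite{Sc, OPS}.

\begin{proposition}[{\bf Scott, Oh--Postnikov--Speyer}]\label{ws}
The Pl\"ucker coordinates indexed by a maximal collection of pairwise weakly separated subsets form an extended cluster in the coordinate ring of $\Gr(r,n)$.
\end{proposition}

Fix $n\geq3r-3$, and let $J_1,J_2,J_3$ and $z^\pm$ be as in the introduction.

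\begin{lemma}\label{monomials}
The products $z^+$ and $z^-$ are cluster monomials.
\end{lemma}

\begin{proof}
Write $I^+_a=J_a\cup\{\max J_{a+1}\}$ and $I^-_a=J_a\cup\{\min J_{a-1}\}$. Then
$$I_a^+\setminus I_{a+1}^+=J_a\qquad\text{and}\qquad I^-_{a+1}\setminus I^-_a=J_{a+1}.$$
These differences are intervals, so both pairs are weakly separated. Any two of the three subscripts are consecutive modulo $3$. Each triple therefore extends to a maximal weakly separated collection, and Proposition \ref{ws} applies.
\end{proof}

Let $\kappa^+$ and $\kappa^-$ be the claspings which map $T_2,T_4,T_6$ increasingly onto $J_1,J_2,J_3$ and act on the odd blocks as follows.
\begin{itemize}
\item The map $\kappa^+$ sends $T_3,T_5,T_1$ to $\max J_1,\max J_2,\max J_3$.
\item The map $\kappa^-$ sends $T_1,T_3,T_5$ to $\min J_1,\min J_2,\min J_3$.
\end{itemize}
Thus $\kappa^+$ merges exactly the junctions in $\even$, and $\kappa^-$ merges exactly those in $\odd$. Substituting into $P_{\opp}=p_{14}p_{36}p_{52}$ gives
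$$\sigma_{\kappa^+}P_{\opp}=\pm z^+\qquad\text{and}\qquad\sigma_{\kappa^-}P_{\opp}=\pm z^-.$$

\begin{theorem}\label{main}
Let $r\geq4$, and let $\B$ be a claspable basis of $\Inv_{3r}$ whose elements are web-positive. Then for at least one sign $\epsilon$, the cluster monomial $z^\epsilon$ is not a scalar multiple of any element of $\B_{\kappa^\epsilon}$.
\end{theorem}

\begin{proof}
Call a subspace of $\Inv_N$ \emph{coordinate} if it is spanned by a subset of $\B$. Intersections of coordinate subspaces are coordinate. Since $\B$ is claspable, the kernel of each $\sigma_\kappa$ is coordinate.

A multilinear function vanishes when two of its arguments are set equal if and only if it is alternating in those arguments. So $U$ is the intersection of the kernels of the claspings that identify two neighbors in an even block. Hence $U$ is coordinate.

By Lemma \ref{test}, the kernel on $U$ of the clasping that merges a single junction is spanned by the $P_\pi$ with $\pi$ containing that junction. The only matching containing $12$ and $34$ is $\odd$. The only matching containing $23$ and $45$ is $\even$. The lines through $P_{\odd}$ and $P_{\even}$ are therefore coordinate. After rescaling we may assume that $P_{\odd},P_{\even}\in\B$.

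Since $U$ is coordinate, there is some $B\in\B\cap U$ with $c_{\opp}(B)\neq0$. This element is different from $P_{\odd}$ and $P_{\even}$. By Proposition \ref{cone}, either $c_{\odd}(B)\neq0$ or $c_{\even}(B)\neq0$.

Suppose that $c_{\odd}(B)\neq0$. Every matching other than $\odd$ and $\opp$ contains a junction from $\even$, so Lemma \ref{test} gives
$$\sigma_{\kappa^+}B=\pm c_{\opp}(B)\,z^++c_{\odd}(B)\,\sigma_{\kappa^+}P_{\odd}.$$
The same lemma shows that $z^+$ and $\sigma_{\kappa^+}P_{\odd}$ are linearly independent. Thus $\sigma_{\kappa^+}B$ and $\sigma_{\kappa^+}P_{\odd}$ are nonzero, and they are two different elements of the basis $\B_{\kappa^+}$. Solving for $z^+$ expresses it as a combination of these two basis elements with both coefficients nonzero. So $z^+$ is not a multiple of an element of $\B_{\kappa^+}$.

If instead $c_{\even}(B)\neq0$, the same argument with $\odd$ and $\even$ exchanged applies to $\kappa^-$ and $z^-$.
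\end{proof}

Lemma \ref{monomials} and Theorem \ref{main}, together with the remarks after Definition \ref{claspable}, prove the theorem stated in the introduction.

\section{Applications}

The top fully reduced hourglass plabic graphs give a rotation-invariant web basis for $\SL_4$ \cite[Theorem A]{GPPSS}. If such a graph is clasped so that some boundary vertex is joined twice to the same interior vertex, then its invariant vanishes by antisymmetry. The other clasped graphs form a basis of the corresponding graded piece of the coordinate ring of $\Gr(4,n)$, by the theorem following \cite[Definition 9.4]{GPPSS}. This basis is therefore claspable, and Theorem \ref{main} has the following consequence.

\begin{corollary}\label{sl4}
For $n\geq9$ the hourglass basis of the coordinate ring of $\Gr(4,n)$ does not contain all cluster monomials. At least one of
$$\Delta_{1236}\,\Delta_{4569}\,\Delta_{3789}\qquad\text{and}\qquad\Delta_{1237}\,\Delta_{1456}\,\Delta_{4789}$$
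is not a multiple of a basis element. The same holds for any other rotation-invariant claspable basis of $\SL_4$ webs.
\end{corollary}

In particular no different choice of representatives for the benzene moves can repair the failure while keeping the basis rotation-invariant and claspable. The authors of \cite{GPPSS} suspect that their basis differs from the known canonical bases. Corollary \ref{sl4} distinguishes it from every basis that contains the cluster monomials, such as the dual semicanonical basis \cite{GLS} and the dual canonical basis \cite{KKKO}.

The two conjectures of Fomin and Pylyavskyy on products of basis elements also cannot both survive in higher rank.

\begin{corollary}
Let $r\geq4$ and $n\geq3r-3$. Consider a basis of the coordinate ring of $\Gr(r,n)$ obtained by clasping rotation-invariant claspable web bases. Up to scalars, it cannot have both of the following properties.
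\begin{itemize}
\item The product of any two compatible cluster variables is a basis element.
\item If all pairwise products of three distinct basis elements are basis elements, then so is the product of all three.
\end{itemize}
\end{corollary}

\begin{proof}
Each Pl\"ucker coordinate spans its graded piece, so it is a basis element up to a scalar. By the proof of Lemma \ref{monomials}, the three factors of $z^+$ lie in a common cluster, and so do the three factors of $z^-$. None of these factors is indexed by a cyclic interval, so they are all cluster variables. The two properties would place both $z^+$ and $z^-$ in the basis, contradicting Theorem \ref{main}.
\end{proof}

Theorem \ref{main} can also be read as a statement about bases that do contain the cluster monomials. If such a basis is claspable and $r\geq4$, then in Pl\"ucker degree three it has an element that is not a web, nor even a positive combination of webs. So Fraser's description of the dual canonical basis by webs in degree two \cite{Fr} has no counterpart in degree three for any basis with these two properties.

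The missing elements found here are products of Pl\"ucker coordinates. We have not shown that an individual cluster variable must be missing, and the argument does not cover $n<3r-3$.

\end{document}
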